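\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uphi}{\underline{\phi}}
\newcommand{\unu}{\underline{\nu}}
\newcommand{\onu}{\overline{\nu}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\title[On the resilience thresholds of a harvested population]
{On the resilience thresholds of a harvested population: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a heterogeneous logistic reaction-diffusion equation with
a quasi-constant-yield harvesting term of amplitude $\delta$, in a
periodic or bounded habitat. Roques and Chekroun proved that a
population initially at equilibrium stays everywhere above a small
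threshold if and only if $\delta$ does not exceed a critical value
$\delta^*$. They also gave explicit bounds
$\delta_1\le\delta^*\le\delta_2$, and showed that the population ends
up everywhere below the threshold when $\delta>\delta_2$.

We obtain these results from the weak parabolic comparison principle
and a few explicit comparison functions. The argument is the same for
both types of habitat. It dispenses with elliptic iteration schemes,
extraction of subsequences, and the strong maximum principle, and it
gives an explicit bound on the time of collapse.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A population harvested under a fixed quota collapses if the quota is
too high. Without spatial structure, the critical quota can be read
off the equation
\begin{equation}\label{ode}
\frac{dU}{dt}=U(\mu-\nu U)-\delta,
\end{equation}
where $U$ is the biomass, $\mu,\nu>0$ are the logistic parameters, and
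$\delta$ is the quota. Positive equilibria exist up to
$\delta=\mu^2/(4\nu)$. Beyond this value, $U$ decreases at a speed of
at least $\delta-\mu^2/(4\nu)$.

Dispersal is classically described by the equation of Fisher~\cite{fi}
and Kolmogorov, Petrovsky, and Piskunov~\cite{kpp}. Its heterogeneous
version is due to Shigesada, Kawasaki, and Teramoto~\cite{skt}, and
was analyzed by Berestycki, Hamel, and Roques~\cite{bhr}. Oruganti,
Shi, and Shivaji~\cite{oss} studied the steady states under
constant-yield harvesting, for constant logistic coefficients and a
lethal boundary. Roques and Chekroun~\cite{rc} (see also the
note~\cite{cr}) then considered the model
\begin{equation}\label{evo}
u_t=D\nabla^2u+u(\mu(x)-\nu(x)u)-\delta h(x)\rho_\eps(u),
\qquad t>0,\ x\in\Omega,
\end{equation}
in which the factor $\rho_\eps$ turns harvesting off at very low
densities. Their main result identifies a maximum sustainable quota
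$\delta^*$, encloses it between two computable numbers $\delta_1$ and
$\delta_2$, and describes the fate of the population on each side.
Chekroun and Liu \cite[section~2.2]{cl} restate this result as the
basis of a control problem and refer to \cite{rc} for the proof. We
know of no later proof.

The proof in \cite{rc} begins with a study of the elliptic problem.
Stationary states are constructed by monotone iteration and bounded by
means of the uniqueness theorem of~\cite{bhr}. The value $\delta^*$ is
reached by compactness. The case $\delta>\delta_2$ is settled by a
sweeping argument, which requires the strong maximum principle and, in
$\R^N$, a limit of translates. The parabolic comparison principle then
carries the conclusions over to \eqref{evo}.

Our purpose is to show that this last tool suffices. We keep from
\cite{rc} the use of multiples of the principal eigenfunction $\phi$,
with the two quadratic inequalities that produce $\delta_1$ and
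$\delta_2$. But, as \eqref{ode} suggests, we let the multiple of
$\phi$ decrease in time at a constant speed, so that there is no
contact point to analyze. Likewise, we pass to the limit
$\delta\to\delta^*$ at a fixed time, where the dependence on $\delta$
is explicitly controlled, and only afterwards let $t\to+\infty$.

The techniques themselves are classical. The monotone convergence of a
solution issued from a supersolution goes back to
Sattinger~\cite{sa}. Lowering a supersolution in time is a dynamic
form of Serrin's sweeping principle (see~\cite{sa2}), and comparison
functions that relax exponentially to a given solution are familiar
from Fife and McLeod~\cite{fm}.

In section~\ref{sec2}, we state the results and prove them. In
section~\ref{sec3}, we comment on stationary states which do not have
the period of the environment. In section~\ref{sec4}, we compare the
two proofs.

\section{Mathematical analysis of the harvesting model}\label{sec2}

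We give the statements first. All the proofs are collected in
section~\ref{proofs}.

\subsection{The model and its hypotheses}

In the \emph{bounded case}, $\Omega\subset\R^N$ is a smooth bounded
domain, $\partial u/\partial n=0$ on $\partial\Omega$, and we put
$C:=\Omega$. In the \emph{periodic case}, $\Omega=\R^N$, the functions
$\mu,\nu,h$ are $L$-periodic, that is, invariant under translations by
$L_1\mathbb Z\times\cdots\times L_N\mathbb Z$, and
$C:=(0,L_1)\times\cdots\times(0,L_N)$. To treat the two cases
together, we agree that every function is $L$-periodic in the bounded
case.

We assume that $D>0$, $\delta\ge0$, and $\mu,\nu,h\in L^\infty(\Omega)$,
with
\[
0<\unu\le\nu(x)\le\onu,\qquad 0<\alpha\le h(x)\le1 .
\]
The function $\rho_\eps$, where $\eps>0$, is nondecreasing and
Lipschitz continuous, and equals $0$ on $(-\infty,0]$ and $1$ on
$[\eps,+\infty)$. This covers the $C^1$ functions of \cite{rc} and the
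piecewise linear one of~\cite{rc2}. We write
\[
f_\delta(x,s):=s(\mu(x)-\nu(x)s)-\delta h(x)\rho_\eps(s),\qquad
\cN_\delta w:=w_t-D\nabla^2w-f_\delta(x,w).
\]

Equations and differential inequalities hold almost everywhere, in the
usual class of strong solutions. Precisely, we call a continuous
function $w$ on $[0,+\infty)\times\overline\Omega$ \emph{regular} if
\begin{itemize}
\item $w_t$ and the space derivatives of $w$ of order at most two lie
in $L^\tau_{loc}((0,+\infty)\times\overline\Omega)$ for all
$\tau<\infty$, and $\partial w/\partial n=0$ in the bounded case;
\item $w$ and $w_t-D\nabla^2w$ are bounded on $(0,T)\times\Omega$ for
every $T$.
\end{itemize}
A \emph{solution} of \eqref{evo} is a nonnegative regular function
with $\cN_\delta u=0$. A \emph{stationary state} is a solution
independent of $t$. It is thus bounded, but need not be periodic.

\subsection{The unharvested population}

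Let $\lambda_1$ and $\phi$ be the principal eigenvalue and
eigenfunction, with Neumann or $L$-periodic conditions, of
\begin{equation}\label{eig}
-D\nabla^2\phi-\mu(x)\phi=\lambda_1\phi,\qquad
\max_{\overline C}\phi=1,\qquad \uphi:=\min_{\overline C}\phi>0 .
\end{equation}
Throughout the paper we make the standing assumptions of \cite{rc}:
\begin{equation}\label{hyp}
\lambda_1<0\qquad\text{and}\qquad
\eps_0:=\frac{\eps}{\uphi}<\frac{-\lambda_1\uphi}{4\onu}.
\end{equation}
Let us set
\[
\kappa:=\frac{-\lambda_1}{\onu(1+\uphi)}\qquad\text{and}\qquad
M:=\frac{-\lambda_1}{\unu\,\uphi}.
\]
Then $\kappa\le M$, and \eqref{hyp} gives $\kappa\phi>\eps_0$.

\begin{proposition}\label{prop0}
For $\delta=0$, there is an $L$-periodic stationary state $p_0$ with
$\kappa\phi\le p_0\le M\phi$. Every stationary state $q$, for any
$\delta\ge0$, satisfies $q\le p_0$.
\end{proposition}

The function called $p_0$ in \cite{rc} is the unique nonzero
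stationary state for $\delta=0$ (see~\cite{bhr}), so it coincides with
ours. Our proofs do not use this uniqueness.

\subsection{Stationary states}

The following terminology comes from~\cite{rc}.

\begin{definition}\label{def}
A nonnegative, bounded, and continuous function $\sigma$ is\/
{\rm significant} if $\min_{\overline C}\sigma\ge\eps_0$, and\/
{\rm remnant} if $\max_{\overline C}\sigma<\eps_0$.
\end{definition}

So do the two constants
\[
\delta_1:=\frac{\lambda_1^2\,\uphi}{\onu(1+\uphi)^2}
\qquad\text{and}\qquad
\delta_2:=\frac{\lambda_1^2}{4\alpha\unu}.
\]
The next statement combines Theorems 2.3 and 2.5 of \cite{rc}. Here
and below, we use the numbering of the arXiv version.

\begin{theorem}[Roques and Chekroun]\label{th1}
There exists $\delta^*\in[\delta_1,\delta_2]$ with the following
properties.

{\rm(i)} For $\delta\le\delta^*$, there is a positive, $L$-periodic,
significant stationary state $p_\delta\le p_0$. For
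$\delta\le\delta_1$, it satisfies $p_\delta\ge\kappa\phi$.

{\rm(ii)} For $\delta>\delta^*$, no stationary state is significant.

{\rm(iii)} For $\delta>\delta_2$, every stationary state is remnant.
\end{theorem}

\subsection{Long-time behavior}

Let $u_\delta$ be the solution of \eqref{evo} with
$u_\delta(0,\cdot)=p_0$. It describes a population which is at
equilibrium when harvesting begins. The main theorem
\cite[Theorem~2.6]{rc} reads as follows.

\begin{theorem}[Roques and Chekroun]\label{th2}
The function $u_\delta$ is nonincreasing in $t$. As $t\to+\infty$, it
converges uniformly in $\Omega$ to an $L$-periodic stationary state
$p_\delta$, which is the largest stationary state for this value
of~$\delta$. The limit $p_\delta$ is

{\rm(i)} significant if $\delta\le\delta^*$;

{\rm(ii)} not significant if $\delta>\delta^*$;

{\rm(iii)} remnant if $\delta>\delta_2$.
\end{theorem}

We deduce part (iii) of both theorems from a quantitative estimate,
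which is not in \cite{rc} and holds for all bounded initial data.

\begin{proposition}\label{propT}
Let $\delta>\delta_2$ and $K>0$, and let $u$ be a solution of
\eqref{evo} with $u(0,\cdot)\le K\phi$. Then
\[
\sup_\Omega u(t,\cdot)<\eps_0\qquad\text{for all }
t\ge T:=\frac{K}{\alpha(\delta-\delta_2)}.
\]
\end{proposition}

For $u=u_\delta$, one may take $K=M$.

\subsection{Proofs of the results}\label{proofs}

Let $P_t$ be the heat semigroup of $D\nabla^2$ on $\Omega$, with
Neumann conditions in the bounded case. It is given by a nonnegative
kernel of mass one. Besides the existence of $(\lambda_1,\phi)$, we
use only the following textbook facts (see \cite{lsu}, \cite{lu}).
\begin{itemize}
\item[(a)] Every regular $w$ satisfies Duhamel's formula: for $k\ge0$,
\[
w(t)=e^{-kt}P_tw(0)+\int_0^te^{-ks}
P_s\big[(w_t-D\nabla^2w+kw)(t-s)\big]\,ds .
\]
\item[(b)] For $g\in L^\infty(\Omega)$, the function
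$p=\int_0^\infty e^{-s}P_sg\,ds$ is regular and solves
$p-D\nabla^2p=g$.
\item[(c)] Equation \eqref{evo} has a solution for every nonnegative,
bounded, and uniformly continuous initial datum.
\end{itemize}

The first lemma is classical \cite{sa}, and is used without proof
in~\cite{rc}. We include a proof for completeness.

\begin{lemma}\label{lem0}
{\rm(i) (Comparison.)} If $v,w$ are regular,
$\cN_\delta v\le0\le\cN_\delta w$, and $v(0)\le w(0)$, then $v\le w$.

{\rm(ii)} If $u^0=u^0(x)\ge0$ is regular and $L$-periodic, and
$\cN_\delta u^0\ge0$, then the solution $u$ issued from $u^0$ is
nonincreasing in $t$ and converges uniformly to an $L$-periodic
stationary state.
\end{lemma}

\begin{proof}
(i) On a bounded time interval, let $k$ be a Lipschitz constant of
$f_\delta(x,\cdot)$, uniform in $x$, on the range of $v$ and $w$. Then
$z:=v-w$ satisfies $z_t-D\nabla^2z+kz\le k|z|+kz=2kz^+$. By~(a),
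$\|z^+(t)\|_\infty\le2k\int_0^t\|z^+(s)\|_\infty\,ds$, and Gronwall's
lemma gives $z^+=0$.

(ii) By (i), solutions are determined by their initial data, so $u$ is
$L$-periodic. Again by (i), $u(s)\le u^0$, and then $u(t+s)\le u(t)$,
for all $s,t\ge0$. Thus $u$ has a pointwise limit $p\ge0$. Dominated
convergence in (a), with $k=1$, gives
$p=\int_0^\infty e^{-s}P_s[p+f_\delta(\cdot,p)]\,ds$. By (b), $p$ is a
stationary state. In particular it is continuous, and the convergence
is uniform by Dini's theorem on~$\overline C$.
\end{proof}

We now turn to the argument proper. For a Lipschitz function $a(t)$,
equation \eqref{eig} gives
\begin{equation}\label{key}
\cN_\delta(a\phi)=a'\phi+\lambda_1s+\nu s^2+\delta h\rho_\eps(s),
\qquad\text{where } s=a(t)\phi(x).
\end{equation}
When $a\equiv\kappa$ and $\delta\le\delta_1$, we have
$\kappa\uphi\le s\le\kappa$, and therefore
\begin{equation}\label{sub}
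\cN_\delta(\kappa\phi)\le\onu s^2+\lambda_1s+\delta_1
=\onu\,(s-\kappa\uphi)(s-\kappa)\le0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop0}]
By \eqref{key} and \eqref{sub},
$\cN_0(\kappa\phi)\le0\le\cN_0(M\phi)$. By Lemma~\ref{lem0}, the
solution issued from $M\phi$, with $\delta=0$, decreases to an
$L$-periodic stationary state $p_0\ge\kappa\phi$.

Let $q$ be a stationary state for some $\delta\ge0$, so that
$\cN_0q\le0$. Choose $A>0$ with $q\le(1+A)p_0$, and set
$z(t):=Ae^{-\gamma t}$ with $\gamma:=\unu\min p_0>0$. Then
\[
\cN_0\big((1+z)p_0\big)=zp_0\big(\nu(1+z)p_0-\gamma\big)\ge0 .
\]
By comparison, $q\le(1+z(t))p_0$ for all $t$. Hence $q\le p_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propT}]
For $0<\theta<\eps_0$, set
$c:=\alpha\big(\delta\rho_\eps(\theta\uphi)-\delta_2\big)$. Since
$\eps_0\uphi=\eps$, we have $c\to K/T$ as $\theta\to\eps_0$. Fix
$\theta$ such that $c>0$ and $K-cT<\eps_0$, and let
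\[
a(t):=\max\{K-ct,\theta\}.
\]
In \eqref{key} we have $a'\phi\ge-c$, $s\ge\theta\uphi$, and
$\lambda_1s+\nu s^2\ge-\lambda_1^2/(4\unu)=-\alpha\delta_2$. Thus
\[
\cN_\delta(a\phi)\ge-c-\alpha\delta_2+\alpha\delta\rho_\eps(\theta\uphi)=0 .
\]
By comparison, $u(t,\cdot)\le a(t)\phi\le a(T)<\eps_0$ for all
$t\ge T$.
\end{proof}

The next lemma is a one-sided estimate of continuous dependence on the
quota. It yields both the maximality of $p_\delta$ and the threshold
property of~$\delta^*$.

\begin{lemma}\label{lem1}
Let $\delta,\delta'\ge0$ and $b:=1+\|\mu\|_\infty$. If $q$ is a
stationary state for the value $\delta'$, then
\[
q(x)\le u_\delta(t,x)+(\delta-\delta')^+e^{bt}
\qquad\text{for all } t\ge0,\ x\in\overline\Omega .
\]
\end{lemma}

\begin{proof}
Write $u:=u_\delta$ and $z(t):=(\delta-\delta')^+e^{bt}$. Since
$\cN_\delta u=0$, $\rho_\eps$ is nondecreasing, and
$0\le h\rho_\eps\le1$, we get
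\begin{align*}
\cN_{\delta'}(u+z)
&=(b-\mu)z+\nu z(2u+z)+h\big(\delta'\rho_\eps(u+z)-\delta\rho_\eps(u)\big)\\
&\ge z-(\delta-\delta')^+\ge0 .
\end{align*}
As $q\le p_0=u(0,\cdot)$ by Proposition~\ref{prop0}, comparison gives
$q\le u+z$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th1} and~\ref{th2}]
Since $\cN_\delta p_0=\delta h\rho_\eps(p_0)\ge0$, Lemma~\ref{lem0}
shows that $u_\delta$ is nonincreasing and converges uniformly to an
$L$-periodic stationary state $p_\delta\le p_0$. By Lemma~\ref{lem1}
with $\delta'=\delta$, this is the largest stationary state. A
significant state therefore exists if and only if $\delta$ belongs to
\[
S:=\{\delta\ge0:\ p_\delta\text{ is significant}\}.
\]

If $\delta\le\delta_1$, then \eqref{sub} and comparison give
$u_\delta\ge\kappa\phi$, whence $p_\delta\ge\kappa\phi>\eps_0$. If
$\delta>\delta_2$, then Proposition~\ref{propT}, applied to any
stationary state, shows that this state is remnant. Thus
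$[0,\delta_1]\subset S\subset[0,\delta_2]$.

Set $\delta^*:=\sup S$, and let $\delta\le\delta^*$. For every
$\delta'\in S$, Lemma~\ref{lem1} gives
\[
\eps_0\le p_{\delta'}\le u_\delta(t,\cdot)+(\delta^*-\delta')e^{bt}.
\]
Taking the infimum over $\delta'\in S$, we find that
$u_\delta(t,\cdot)\ge\eps_0$ for each $t$, and so $p_\delta\ge\eps_0$.
Hence $S=[0,\delta^*]$, which completes the proof of both theorems.
\end{proof}

\section{A few comments on the periodic case}\label{sec3}

Every stationary state lies below the $L$-periodic function
$p_\delta$. Consequently, both theorems remain true, with the same
$\delta^*$, if the extrema in Definition~\ref{def} are taken over all
of~$\Omega$.

Stationary states which are not $L$-periodic do occur. Take $N=1$,
$L=1$, $D=\mu=\nu=h=1$, $\eps=1/8$, and $\delta=3/16$. Then
$\lambda_1=-1$, $\phi\equiv1$, and for $q\ge\eps$ the stationary
equation is
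\[
q''+\left(q-\tfrac14\right)\left(\tfrac34-q\right)=0 .
\]
The equilibrium $1/4$ is a center of this conservative equation. It is
surrounded by nonconstant periodic solutions, which are significant
and have minimal periods $L'$ close to $2\pi\sqrt2$. This is why we
have used comparison on the whole of $\R^N$ and not just on a torus.

The example also bears on a separate result of \cite{rc}, which plays
no part in the threshold theorems. It states that there are at most
two significant $L'$-periodic states when the second eigenvalue
$\lambda_2$ of $-D\nabla^2-\mu$ is nonnegative
\cite[Theorem~2.4]{rc}. Here $\lambda_2=4\pi^2-1>0$ for the period
$L$, and yet the translates of one of the above solutions form an
infinite family. The hypothesis on $\lambda_2$ should therefore be
understood for the period~$L'$.

\section{Discussion}\label{sec4}

We have recovered the threshold theorems of \cite{rc} without a
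preliminary study of the elliptic problem. The two proofs share the
linear theory, Lemma~\ref{lem0}, and the algebra behind $\delta_1$ and
$\delta_2$. The rest of the original argument is replaced by three
supersolutions, each checked in one computation.

The function $(1+Ae^{-\gamma t})p_0$ places all stationary states
below $p_0$. This step previously relied on an iteration and on the
uniqueness theorem of \cite{bhr} for bounded solutions in $\R^N$. The
function $u_\delta+(\delta-\delta')^+e^{bt}$ replaces the compactness
argument at $\delta^*$, the iteration for $\delta<\delta^*$, and the
separate construction of a maximal solution. The function
$\max\{K-ct,\theta\}\phi$ replaces the sweeping argument, with its
strong maximum principle, its limit of translates, and its distinction
between bounded and periodic habitats.

From the point of view of management, the last function also tells how
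long an excessive quota can be maintained. If $\delta>\delta_2$, a
population initially at equilibrium is remnant no later than the time
\[
\frac{-\lambda_1}{\alpha\,\unu\,\uphi\,(\delta-\delta_2)} .
\]
In particular, this bounds the extinction time which serves as the
horizon of the rescue problem in~\cite{cl}, in terms of the quantities
already needed to compute $\delta_1$ and~$\delta_2$.

\end{document}
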